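# The largest (k,l)-sum-free sets in finite abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum size of a $(k,l)$-sum-free subset of an arbitrary finite abelian group, for all $k>l\ge1$. The maximum density depends only on the exponent of the group. This proves conjectures of Hamidoune and Plagne and of Bajnok and Matzke, and extends the theorem of Green and Ruzsa for $(k,l)=(2,1)$. We deduce a formula for all compact abelian groups.

## 1. Introduction

Fix integers $k>l\ge 1$ and put
$$h=k+l,\qquad t=k-l\le h-2 .$$
For a subset $A$ of an abelian group, $jA$ denotes the $j$-fold sumset, with $0A=\{0\}$. The set $A$ is *$(k,l)$-sum-free*, or simply *free*, if $0\notin kA-lA$. Equivalently, $A$ contains no solution of
$$x_1+\dots+x_k=x_{k+1}+\dots+x_h. \tag{E}$$
For a finite abelian group $G$, write $\mu(A)=|A|/|G|$, and let $\lambda(G)$ be the maximum of $\mu(A)$ over free sets $A\subseteq G$.

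Preimages of free sets under homomorphisms are free. Hence $\lambda(G)\ge\lambda(\mathbb Z_e)$, where $e$ is the exponent of $G$, and $\lambda(\mathbb Z_d)\le\lambda(\mathbb Z_e)$ whenever $d\mid e$.

Hamidoune and Plagne [5] conjectured that $\lambda(G)=\lambda(\mathbb Z_e)$ when $\gcd(e,t)=1$. Bajnok [1, Question 2] asked whether this holds without the coprimality assumption, and Bajnok and Matzke [2] conjectured that it does.

### Previous results

- Green and Ruzsa [4] proved the conjecture for $(k,l)=(2,1)$. Elementary abelian groups had been treated by Rhemtulla and Street [10].
- Bajnok and Matzke [2], building on [3, 5, 1], solved the problem for cyclic groups:
$$\lambda(\mathbb Z_e)=\max_{d\mid e}\ \frac1d\left\lceil\frac{d-\delta_d+\rho_d}{h}\right\rceil . \tag{1}$$
Here $\delta_d=\gcd(d,t)$, and $\rho_d$ is the remainder of $l\lceil (d-\delta_d)/h\rceil$ modulo $\delta_d$.
- Bajnok [1], extending [5], proved the conjecture when $e$ has a divisor $d$ that is not congruent to any of $1,\dots,\delta_d$ modulo $h$. In that situation $\lambda(\mathbb Z_e)\ge 1/h$, and the conjecture follows from the bound $\lambda(G)\le\max\{\lambda(\mathbb Z_e),1/h\}$ of [5].
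- In vector spaces $\mathbb F_p^n$ there are also stability results, due to Versteegen [11] and Reiher and Zotova [9] for sum-free sets, and to Wei, Zhang and Ge [12] for general $(k,l)$. The conjecture for $\mathbb F_p^n$ can be deduced from Kneser's theorem and Lee's theorem on difference sets [8]; we do not use this.

The remaining case is $\lambda(\mathbb Z_e)<1/h$, which corresponds to the difficult "type III" case of Green and Ruzsa. To our knowledge, $(2,1)$ was the only pair for which the conjecture was known in all groups.

### New results

**Theorem 1.** *For all $k>l\ge1$ and every finite abelian group $G$ of exponent $e$, we have $\lambda(G)=\lambda(\mathbb Z_e)$. Thus the largest $(k,l)$-sum-free subset of $G$ has exactly*
$$\max_{d\mid e}\ \left\lceil\frac{d-\delta_d+\rho_d}{k+l}\right\rceil\frac{|G|}{d}$$
*elements.*

For example, for every $n$, the maximum density of a $(3,1)$-sum-free set in $\mathbb Z_{25}^n$ is $6/25$, and that of a $(5,1)$-sum-free set in $\mathbb Z_8^n$ is $1/8$. The general bound above gives only $1/4$ and $1/6$.

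For a compact Hausdorff abelian group $G$, let $\lambda(G)$ be the supremum of the Haar probability measures of measurable free sets. Kravitz [7] proved that
$$\lambda(\mathbb T^a\times F)=\max\{1/h,\lambda(F)\}\qquad(a\ge1,\ F\text{ finite}) \tag{2}$$
and raised the problem of profinite groups. Theorem 1 gives the full answer.

**Corollary 2.** *For every compact Hausdorff abelian group $G$, we have $\lambda(G)=\sup_\chi\lambda(\chi(G))$, where $\chi$ ranges over the continuous characters of $G$. Each term equals $1/h$ if $\chi(G)=\mathbb T$, and is given by (1) otherwise.*

### Method

We start from the approach of Versteegen [11]. He replaces Fourier analysis by an induction in which a set is cut along the cosets of a subgroup. The rich cosets form a sum-free set in a smaller group, and sumset inequalities control the remaining cosets. We also use a variant of his averaging over hyperplanes. Inequalities between coset densities appear as well in [4].

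To carry out such an induction in an arbitrary group, we prove a stronger statement about nested *pairs* of sets (Proposition 7). A counterexample with a more than half-full coset of a nontrivial subgroup descends to the quotient with no loss of density. If there is no such coset, we find a contradiction using a subgroup of rank two.

The case $h=3$ is the Green–Ruzsa theorem, so **from now on $h\ge4$**. In this range the proof that $\lambda(G)=\lambda(\mathbb Z_e)$ is self-contained apart from Kneser's theorem.

## 2. Tools and a lemma on rich cosets

Groups are finite and abelian until Section 6. We write $\pi_H$ for the quotient map $G\to G/H$, and we regard elements of $G/H$ as subsets of $G$. The density $\mu$ of a subset of $G/H$ is taken in $G/H$. A *signed sum* of sets $B_1,\dots,B_j$ is a set $\pm B_1\pm\dots\pm B_j$ with a fixed choice of signs.

**Kneser's theorem** [6]. *Let $Z$ be a signed sum of nonempty sets $B_1,\dots,B_j\subseteq G$, and let $K=\{g:g+Z=Z\}$ be its stabilizer. Then*
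$$|\pi_K(Z)|\ge 1+\sum_{i}\bigl(|\pi_K(B_i)|-1\bigr).$$

In $\mathbb Z_p$ this gives the Cauchy–Davenport inequality $|Z|\ge\min\{p,\,1+\sum(|B_i|-1)\}$. Since $Z+K=Z$, if $g\notin Z$ then $\pi_K(g)\notin\pi_K(Z)$.

We also use the following form of the pigeonhole principle.

**(P)** *If $B$ and $B'$ each lie in a coset of $H$ and $|B|+|B'|>|H|$, then every signed sum of $B,B'$ is a full coset of $H$.*

**Lemma 3.** *Let $p=hm+1$ be prime, and let $G$ have a subgroup $V\cong\mathbb Z_p^2$. Suppose that $\lambda(G/P)\le1/h$ for every subgroup $P<V$ of order $p$. If $X\subseteq G$ is free and $\mu(X)\ge m/p$, then some coset of some such $P$ contains more than $p/2$ points of $X$.*

*Proof.* Suppose that every such coset contains at most $(p-1)/2=hm/2$ points of $X$. Fix $P$ and put $f(L)=|X\cap L|$ for $L\in G/P$. The mean of $f$ is at least $m$.

If $L_1,\dots,L_h$ solve (E) in $G/P$ and all meet $X$, then Cauchy–Davenport gives
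$$\sum_{i=1}^h(f(L_i)-1)\le p-2. \tag{3}$$
Since $hm=p-1$, the set $R=\{L:f(L)\ge m+1\}$ is free. Hence $\mu(R)\le1/h$.

We claim that $M:=\max f$ is at most $m+1$. Suppose that $M=f(L_0)\ge m+2$, and put $L^*=(2-t)L_0$. Then $(L,L^*-L,L_0,\dots,L_0)$ solves (E) for every $L$. By (3), if $f(L)$ and $f(L^*-L)$ are both positive, then
$$f(L)+f(L^*-L)\le p-(h-2)(M-1)\le 2m+3-h<2m. \tag{4}$$
In fact they are never both positive:

- If $M\le2m$, every sum $f(L)+f(L^*-L)$ is at most $2m$. These sums have mean at least $2m$, so they all equal $2m$, and (4) is impossible.
- If $M\ge2m+1$, then $p-(h-2)(M-1)\le1-(h-4)m\le1$, and again (4) is impossible.

So the support of $f$ has density at most $1/2$. As $f\le m$ outside $R$, the mean of $f$ is at most
$$\frac m2+\Bigl(\frac{hm}2-m\Bigr)\frac1h<m .$$
This contradiction proves the claim.

It follows that the proportion of points of $X$ lying in cosets from $R$ is at most $(m+1)/(hm)\le1/2$. Averaging over $x\in X$, we get
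$$\mathbb E_x\bigl(|X\cap(x+P)|-1\bigr)\le m-\tfrac12 .$$
This holds for each of the $p+1$ subgroups $P$, and the sets $P\setminus\{0\}$ partition $V\setminus\{0\}$. On the other hand, Cauchy–Schwarz gives $\mathbb E_x|X\cap(x+V)|\ge p^2\mu(X)\ge mp$. Therefore
$$mp-1\le(p+1)\bigl(m-\tfrac12\bigr).$$
This says $p\le2m+1$, a contradiction. ∎

## 3. Critical exponents

The *components* of a positive integer are the maximal prime powers dividing it. Call $e>1$ *critical* if $\lambda(\mathbb Z_e)<1/h$ and no component of $e$ divides $t$.

Throughout Sections 3 and 4, **$e$ is a fixed critical integer and $\nu=\lambda(\mathbb Z_e)$**. For a prime $p\mid e$, let $n_p$ be the least power of $p$ that does not divide $t$. By criticality, $n_p\mid e$.

**Lemma 4.** *Let $d\mid e$ and $d\nmid t$. Write $d=hm+r$ with $0\le r<h$, and put $\delta=\gcd(d,t)$.*

1. *We have $m\ge1$, $1\le r\le\delta$ and $\nu\ge m/d$.*
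2. *If $e$ is even, then $n_2=2t$ and $h\ne4$.*
3. *If $h\ge5$, then $d\le2(h-2)m$.*
4. *If some odd prime divides both $e$ and $t$, then $d\le2(h-3)m$.*

*Proof.* (1) The set $\{1\}$ is free in $\mathbb Z_d$, so $1/d\le\nu<1/h$ and $m\ge1$.

For $I=\{a,\dots,a+u-1\}\subseteq\mathbb Z_d$ we have
$$kI-lI=ta+[-l(u-1),\,k(u-1)].$$
As $a$ varies, $ta$ runs over all multiples of $\delta$. So a free interval of size $u$ exists whenever $d-h(u-1)-1\ge\delta$.

This condition holds for $u=m$. Hence $m/d\le\nu<1/h$, and so $r\ge1$. It must fail for $u=m+1$, because $(m+1)/d>1/h$. Hence $r\le\delta$.

(2) By part 1, $n_2>h>t$. Since $n_2/2$ divides $t$, we get $n_2=2t$. If $h=4$, then $t=2$ and $n_2=4$, contradicting $n_2>h$.

(3) Suppose that $r>(h-4)m$. Then $t\ge\delta\ge r\ge h-3$. Since $t=h-2l$, this forces $t=h-2\ge3$. Now $\delta\mid t$ and $\delta\ge t-1$, so $\delta=t$. Thus $t$ divides $d=(t+2)m+r$, and
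$$t\mid 2m+r,\qquad (t-2)m<r\le t .$$
If $m=1$, then $2m+r\in\{t+1,t+2\}$, which is impossible. If $m\ge2$, then $(t,m,r)=(3,2,3)$, but $3\nmid7$.

(4) Let $p$ be an odd prime dividing $e$ and $t$. Then $p^2\mid e$ by criticality, and $e$ is odd by part 2.

If $h\le7$, then $(k,l,p)$ is $(4,1,3)$, $(5,2,3)$ or $(6,1,5)$. In the first two cases $\{1,2\}\subseteq\mathbb Z_9$ is free. In the third, $\{1,2,3,4\}\subseteq\mathbb Z_{25}$ is free. Each contradicts $\nu<1/h$, so $h\ge8$.

As $\delta$ is a proper divisor of the odd number $d$, we have $r\le\delta\le d/3$, and hence $r\le hm/2$. We need $r\le(h-6)m$, which follows at once if $h\ge12$. Suppose that it fails for some $8\le h\le 11$.

- If $h\in\{8,10\}$, then $t=6$ and $r\le\delta\le3$. This leaves only $(h,m,r)=(8,1,3)$.
- If $h\in\{9,11\}$, then $(h-6)m<r\le\min\{h-2,hm/2\}$. This leaves only $(h,m,r)=(9,1,4)$ and $(9,2,7)$.

So $(d,r)$ is $(11,3)$, $(13,4)$ or $(25,7)$. In none of these cases does $d$ have a proper divisor $\delta\ge r$. ∎

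**Lemma 5.** *Let $Q$ be a group of exponent dividing $e$ and of order $q\nmid t$. There is a positive integer $N\le\nu q$ such that:*

- *$q<2hN$;*
- *$q\le2(h-2)N$ if $h\ge5$;*
- *$q\le2(h-3)N$ if some odd prime divides both $e$ and $t$.*

*Proof.* Put $d=\gcd(q,e)$. If $q\mid e$, then $d=q\nmid t$. Otherwise some prime occurs to a higher power in $q$ than in $e$. That prime divides $e$, so $d$ is divisible by a component of $e$, and again $d\nmid t$. Take $N=\lfloor d/h\rfloor\, q/d$ and apply Lemma 4. ∎

**Lemma 6.** *Let $G$ have exponent dividing $e$, and let $S\subseteq G$ satisfy $0\notin(k-1)S-(l-1)S$. If $h=4$, assume also that $S-S\ne G$. Then $\mu(S)\le2\nu$.*

*Proof.* We may assume $S\neq\emptyset$.

Let $h=4$. By Lemma 4, $e$ is odd, $e\equiv1\pmod4$, and $\nu\ge(e-1)/(4e)$. Take $g\notin S-S$. Its order $d$ is odd and at most $e$. Each coset of $\langle g\rangle$ contains at most $(d-1)/2$ points of $S$, so
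$$\mu(S)\le\frac{d-1}{2d}\le\frac{e-1}{2e}\le2\nu .$$

Let $h\ge5$. Let $K$ be the stabilizer of $Z=(k-1)S-(l-1)S$, and put $q=|G/K|$ and $s=|\pi_K(S)|$. For $x\in S$ we have $tx\in Z$, so $t\pi_K(x)\ne0$. Hence $q\nmid t$. With $N$ as in Lemma 5, Kneser's theorem gives
$$(h-2)(s-1)\le q-2<2(h-2)N .$$
Thus $s\le2N$, and $\mu(S)\le s/q\le2\nu$. ∎

## 4. Free pairs

A *free pair* in $G$ is a pair $(X,Y)$ with $\emptyset\ne X\subseteq Y\subseteq G$ such that (E) has no solution with all variables in $Y$ and at least one variable in $X$. If $A$ is a nonempty free set, then $(A,A)$ is a free pair.

**Proposition 7.** *Let $e$ be critical and not prime. Every free pair $(X,Y)$ in a group of exponent dividing $e$ satisfies $\mu(X)+\mu(Y)\le2\nu$.*

The proof occupies the rest of this section. Suppose that $(X,Y)$ is a free pair with
$$\mu(X)+\mu(Y)>2\nu,$$
in a group $G$ of exponent dividing $e$, with $|G|$ as small as possible. Note that $\mu(Y)>\nu$.

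### Step 1. Every proper projection of $Y$ is large

We claim that
$$\mu(\pi_H(Y))>2\nu\qquad\text{for every subgroup }H\ne\{0\}. \tag{5}$$
For $L\in G/H$ put
$$f(L)=\frac{|X\cap L|+|Y\cap L|}{2|H|}\in[0,1].$$
For $0<\theta<1/2$, let
$$X_\theta=\{L:f(L)\ge1-\theta\},\qquad Y_\theta=\{L:f(L)>\theta\}.$$
Then $X_\theta\subseteq Y_\theta\subseteq\pi_H(Y)$, and
$$\int_0^{1/2}\bigl(1_{X_\theta}+1_{Y_\theta}\bigr)\,d\theta=f .$$
Since $f$ has mean greater than $\nu$, some $\theta$ satisfies $\mu(X_\theta)+\mu(Y_\theta)>2\nu$. Fix such a $\theta$.

Suppose that $L_1,\dots,L_h\in Y_\theta$ solve (E), with $L_i\in X_\theta$. Take any index $j\ne i$. Then $f(L_i)+f(L_j)>1$, so, after exchanging $i$ and $j$ if necessary,
$$|X\cap L_i|+|Y\cap L_j|>|H|.$$
In the other $h-2$ positions, choose representatives of the cosets from $Y$. By (P), they extend to a solution of (E) with $x_i\in X$ and $x_j\in Y$. This is impossible.

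So if $X_\theta$ were nonempty, $(X_\theta,Y_\theta)$ would be a smaller counterexample. Hence $X_\theta=\emptyset$ and $\mu(Y_\theta)>2\nu$, which proves (5).

### Step 2. No coset is more than half full

We claim that
$$|X\cap L|+|Y\cap L|\le|H|\qquad\text{for all }H\ne\{0\}\text{ and }L\in G/H. \tag{6}$$
Suppose that this fails for $L$, and put $S=\pi_H(Y)$. By (P), as in Step 1, equation (E) has no solution in $S$ in which two of the variables equal $L$.

Putting one $L$ on each side shows that $0\notin(k-1)S-(l-1)S$. If $h=4$, putting both on the left shows that $L+L\notin S-S$. Lemma 6 now contradicts (5).

### Step 3. Consequences of Kneser's theorem

Put $W=X+(k-1)Y-lY$, so that $0\notin W$. The set $W$ contains a translate of $Y-Y$. Since $\emptyset\neq X\subseteq Y$, we also have
$$(k-1)Y-(l-1)Y\subseteq W. \tag{7}$$

Let $K$ be the stabilizer of $W$. Then $0\notin\pi_K(W)$, so $\pi_K(Y)$ satisfies the hypotheses of Lemma 6. By (5), $K=\{0\}$. Kneser's theorem therefore gives
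$$(|X|+|Y|-1)+(h-2)(|Y|-1)\le|W|\le|G|-1. \tag{8}$$

For $x\in X$ we have $tx\ne0$, so $|G|\nmid t$. Take $N$ from Lemma 5 with $Q=G$. Then $|X|+|Y|\ge2N+1$ and $|Y|\ge N+1$, so (8) gives $|W|\ge hN>|G|/2$. Consequently,
$$Y\text{ is not contained in a coset of a proper subgroup of }G. \tag{9}$$

### Step 4. The group $G$ is not cyclic

Suppose that $G=\mathbb Z_d$. Then $d\mid e$ and $d\nmid t$. Write $d=hm+r$ as in Lemma 4. Since $\nu\ge m/d$, we have $|X|+|Y|\ge2m+1$.

If $|X|\le m-1$, then $|Y|\ge m+2$, and (8) gives
$$2m+(h-2)(m+1)\le hm+r-1 .$$
Thus $r\ge h-1>t$, contrary to Lemma 4.

If $|X|\ge m$, choose $X_0\subseteq X$ of size $m$ and $y\in Y\setminus X_0$. The only possible solution of (E) in $X_0\cup\{y\}$ is $(y,\dots,y)$. But replacing one $y$ on each side of such a solution by the same element of $X$ would give a forbidden solution. So $X_0\cup\{y\}$ is free. Its density is $(m+1)/d>1/h>\nu\ge\lambda(\mathbb Z_d)$, a contradiction.

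Hence $G$ contains a subgroup isomorphic to $\mathbb Z_p^2$ for some prime $p\mid e$. Fix such a $p$.

### Step 5. The case $p\nmid t$

By Lemma 4(1), $p=hm+1$ for some $m\ge1$. We show that $\mu(X)\ge m/p$.

Write $e=pe'$, where $e'>1$ because $e$ is not prime. Either $p\mid e'$, or $e'$ is a product of components of $e$. In both cases $e'\nmid t$. Let $r$ be the remainder of $e'$ modulo $h$. By Lemma 4(1), $r\le h-2$ and $e'\ge h+r$, so
$$\frac r{e'}\le\frac{h-2}{2h-2}.$$
Since $e\equiv e'\pmod h$, applying Lemma 4(1) to $e$ gives
$$\nu\ge\frac{e-r}{he}\ge\frac1h\Bigl(1-\frac{h-2}{(2h-2)p}\Bigr).$$
This rearranges to $(2h-2)\nu-1\ge(h-2)m/p$.

By (8),
$$(h-2)(|Y|-1)\le|G|-|X|-|Y|<(1-2\nu)|G|.$$
Hence
$$|X|+1=(|X|+|Y|)-(|Y|-1)>\frac{(2h-2)\nu-1}{h-2}\,|G|\ge\frac mp|G| .$$
The right side is an integer, so $\mu(X)\ge m/p$.

The set $X$ is free. By minimality, $\lambda(G/P)\le\nu<1/h$ for each subgroup $P$ of order $p$. Lemma 3 gives a coset of such a subgroup containing more than $p/2$ points of $X$. As $X\subseteq Y$, this contradicts (6).

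### Step 6. The case $p\mid t$

Here $h\ge5$. Indeed, $h=4$ would force $p=t=2$, contrary to Lemma 4(2).

**6a. No nontrivial direct summand of $G$ is annihilated by $t$.** Suppose that $G=G_1\oplus G_2$, where $G_2\ne\{0\}$ and $tg=0$ for all $g\in G_2$. Translating every variable by $g\in G_2$ preserves (E). Put
$$X_g=(X-g)\cap G_1,\qquad Y_g=(Y-g)\cap G_1 .$$
By averaging, some $g\in G_2$ satisfies $|X_g|+|Y_g|>2\nu|G_1|$. By (7) and Lemma 6, $|Y_g|\le2\nu|G_1|$, so $X_g\ne\emptyset$. Then $(X_g,Y_g)$ is a counterexample in $G_1$, contradicting minimality.

**6b. A small cyclic subgroup.** Write $n_p=p^a$, so that $a\ge2$, and put $b=\lceil a/2\rceil\le a-1$. The Sylow $p$-subgroup of $G$ is a direct sum of at least two nontrivial cyclic groups. By 6a, each has order at least $p^a$. So $G$ has a subgroup $U\cong\mathbb Z_{p^b}^2$.

By Lemma 4(1), $\mu(Y)>\nu\ge1/n_p\ge1/|U|$. Hence some coset of $U$ contains two points of $Y$.

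Among the nonzero elements of $Y-Y$ of $p$-power order, choose $g$ of least order $w$, and let $C=\langle g\rangle$. Then $w\le p^b$, so
$$w\mid t,\qquad w\le h-2 .$$

Call the sets $Y\cap L$, for $L\in G/C$, *fibres*. Let $M$ be the largest size of a fibre. By the choice of $g$, two distinct points of a fibre differ by a generator of $C$. In particular,
$$2\le M\le p .$$
Moreover, no nonempty proper subset of a $C$-coset is invariant under translation by a generator of $C$. So adding or subtracting a fibre of size at least two strictly enlarges any such subset. Put
$$c=w-M+1 .$$
We obtain two facts.

- **(F1)** Every signed sum of at least $w-1$ subsets of fibres, each of size at least two, is a full $C$-coset.
- **(F2)** Every signed sum of $c$ copies of a largest fibre is a full $C$-coset.

**6c. A lower bound for the projection.** Put $S=\pi_C(Y)$ and $\sigma=\mu(S)$. We claim that
$$\sigma>c\nu. \tag{10}$$
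Let $X'\subseteq Y'$ be the sets of $C$-cosets containing at least two points of $X$ and of $Y$, respectively.

If $X'\ne\emptyset$, then $(X',Y')$ is a free pair by (F1), and minimality gives $\mu(X')+\mu(Y')\le2\nu$. If $X'=\emptyset$, the same bound follows from Lemma 6. Indeed, (F1), (7) and $h-2\ge w$ show that $0\notin(k-1)Y'-(l-1)Y'$.

For each $L\in G/C$,
$$|X\cap L|+|Y\cap L|\le2\cdot1_S(L)+(M-1)\bigl(1_{X'}(L)+1_{Y'}(L)\bigr).$$
Averaging gives $2w\nu<2\sigma+2(M-1)\nu$, which is (10).

**6d. An upper bound for the projection.** Write $W=X+\varepsilon_2Y+\dots+\varepsilon_hY$, with $\varepsilon_i=\pm1$. Say that an integer $J$ with $1\le J\le h-3$ *fills* if every signed sum of $J$ copies of $Y$ contains a $C$-coset.

Suppose that $J$ fills, and put $j=h-1-J\ge2$. Since $W\ne G$, the signed sum $\varepsilon_{J+2}S+\dots+\varepsilon_hS$ of $j$ copies of $S$ is a proper subset of $G/C$. Factor out its stabilizer. Let $q$ be the order of the resulting group, and let $s$ be the size of the image of $Y$ in it. By (9) and Kneser's theorem,
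$$s\ge2,\qquad j(s-1)+2\le q,\qquad \sigma\le s/q. \tag{11}$$
Since $(s-2)(j-2)\ge0$, it follows that
$$\sigma\le\frac{s}{j(s-1)+2}\le\frac2{j+2}=\frac{2}{h+1-J}. \tag{12}$$

We also deduce:
$$J=1\text{ does not fill; and if }p\text{ is odd, }J=2\text{ does not fill.} \tag{13}$$
Otherwise (11) gives $q\ge j+2\ge h-1>t$. In either situation, Lemma 5 provides an integer $N\le\nu q$ with $q\le2jN$. Then (11) gives $s\le2N$, so $\sigma\le2\nu$, contradicting (5).

**6e. Odd $p$.** If $M>w/2$, then $J=2$ fills by (P), contrary to (13). As $w$ is odd, we therefore have $w\ge2M+1$. Hence
$$4\le c\le w-1\le h-3 .$$
By (F2), $J=c$ fills. Combining (10) and (12) gives
$$c(h+1-c)\,\nu<2 .$$
However, $c(h+1-c)\ge4(h-3)$ for $4\le c\le h-3$. Also $\nu\ge1/(2(h-3))$, by parts 1 and 4 of Lemma 4. This is a contradiction.

**6f. The prime $p=2$.** Now $M=2$ and $c=w-1$. By Lemma 4, $t=2^{a-1}$ and $\nu\ge1/(2t)$.

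*Suppose that $w=2$.* Then $J=1$ fills, contrary to (13).

*Suppose that $w=2^i$ with $i\ge3$.* From $i\le\lceil a/2\rceil$ we get $a\ge2i-1\ge i+2$, so $t\ge2w\ge16$. Hence
$$7\le c\le t/2-1\le h-6 .$$
By (F2), $J=c$ fills, so (10) and (12) give $c(h+1-c)<2/\nu\le4t$. But
$$c(h+1-c)\ge7(h-6)\ge7(t-4)>4t,$$
a contradiction.

*Suppose that $w=4$.* Let $P=\{0,2g\}$. The set $Y$ contains a pair $\{y,y+g\}$, and every signed sum of two copies of this pair contains a $P$-coset. So $W$ contains a translate of
$$Z=X+\varepsilon_4Y+\dots+\varepsilon_hY+P,$$
and in particular $Z\ne G$. Let $K\supseteq P$ be the stabilizer of $Z$, and put
$$q=|G/K|,\qquad s=|\pi_K(Y)|,\qquad s'=|\pi_K(X)|.$$
Then $s\ge2$ by (9), and Kneser's theorem gives
$$s'+(h-3)(s-1)\le q-1. \tag{14}$$
Thus $q\ge h-1>t$. Lemma 5 provides an integer $N\le\nu q$ with $q\le2(h-2)N$.

By the minimality of $w$, every $P$-coset contains at most one point of $Y$. So every $K$-coset contains at most $|K|/2$ points of $Y$, and
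$$s+s'\ge2q\bigl(\mu(X)+\mu(Y)\bigr)>4N .$$
Hence $s+s'\ge4N+1$, and $s\ge2N+1$ because $s\ge s'$. The left side of (14) is therefore
$$(s+s'-1)+(h-4)(s-1)\ge4N+2(h-4)N=2(h-2)N\ge q,$$
a contradiction.

All cases are excluded, and Proposition 7 is proved. ∎

## 5. Proof of Theorem 1

Recall that $h\ge4$. Let $G$ be a counterexample of least order, let $e$ be its exponent, and put $\nu=\lambda(\mathbb Z_e)$. Take a free set $A\subseteq G$ with $\mu(A)>\nu$. The group $G$ is not cyclic, so $e>1$. By minimality, all proper subgroups and proper quotients of $G$ have $\lambda\le\nu$.

We first show that $e$ is critical. If $K$ is the stabilizer of $kA-lA$, then $\pi_K(A)$ is free and has density at least $\mu(A)$. So $K=\{0\}$. Since $\nu|G|$ is an integer, we have $|A|-1\ge\nu|G|$, and Kneser's theorem gives
$$h\nu|G|\le h(|A|-1)\le|G|-2 .$$
Thus $\nu<1/h$.

Suppose that a component of $e$ divides $t$. Write $G=G_1\oplus G_2$, where $G_2$ is the corresponding Sylow subgroup. For $g\in G_2$ we have $tg=0$, so $(A-g)\cap G_1$ is free. For some $g$, this set has density at least $\mu(A)$ in $G_1$, a contradiction. Hence $e$ is critical.

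If $e$ is not prime, Proposition 7 applied to $(A,A)$ gives $\mu(A)\le\nu$, a contradiction.

It remains to treat $e=p$ prime, so that $G=\mathbb F_p^n$ with $n\ge2$. By Lemma 4(1), $p=hm+1$ and $\mu(A)>m/p$. Lemma 3 and (P) give a line $P=\langle g\rangle$ contained in $A-A$.

The set $A$ misses $P$. Indeed, if $x\in A\cap P$, then $-tx\in P\subseteq A-A$, and so
$$0\in tA+(A-A)\subseteq kA-lA .$$

Choose a linear form $\varphi$ uniformly at random subject to $\varphi(g)=1$. Each point outside $P$ lies in $\ker\varphi$ with probability $1/p$. So some hyperplane contains at least $|A|/p$ points of $A$. It therefore has a free subset of density at least $\mu(A)>\nu$, a final contradiction.

Thus $\lambda(G)=\lambda(\mathbb Z_e)$ for every $G$. The explicit formula follows from (1). ∎

## 6. Proof of Corollary 2

The lower bound follows by taking preimages under characters.

For the upper bound, inner regularity allows us to consider a compact free set $A\subseteq G$. The set $kA-lA$ is compact and misses $0$. Characters separate points, so by compactness there are finitely many characters whose common kernel misses $kA-lA$.

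These characters define a continuous homomorphism $\phi$ from $G$ onto a closed subgroup of a torus. That subgroup is isomorphic to $\mathbb T^a\times F$, with $a\ge0$ and $F$ finite. The compact set $\phi(A)$ is free, and its Haar measure is at least that of $A$.

Let $e$ be the exponent of $F$. By Theorem 1 and (2), the measure of $A$ is at most $\lambda(\mathbb Z_e)$ if $a=0$, and at most $\max\{1/h,\lambda(\mathbb Z_e)\}$ if $a\ge1$. The group $\mathbb Z_e$ is the image of a character of $G$, and so is $\mathbb T$ when $a\ge1$. This proves the upper bound. ∎

## References

1. B. Bajnok, On the maximum size of a $(k,l)$-sum-free subset of an abelian group, *Int. J. Number Theory* 5 (2009), 953–971. arXiv:0803.4486.
2. B. Bajnok and R. Matzke, The maximum size of $(k,l)$-sum-free sets in cyclic groups, *Bull. Aust. Math. Soc.* 99 (2019), 184–194. arXiv:1809.01767.
3. T. Bier and A. Y. M. Chin, On $(k,l)$-sets in cyclic groups of odd prime order, *Bull. Austral. Math. Soc.* 63 (2001), 115–121.
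4. B. Green and I. Z. Ruzsa, Sum-free sets in abelian groups, *Israel J. Math.* 147 (2005), 157–188.
5. Y. O. Hamidoune and A. Plagne, A new critical pair theorem applied to sum-free sets in Abelian groups, *Comment. Math. Helv.* 79 (2004), 183–207.
6. M. Kneser, Abschätzung der asymptotischen Dichte von Summenmengen, *Math. Z.* 58 (1953), 459–484.
7. N. Kravitz, The largest $(k,\ell)$-sum-free sets in compact abelian groups, arXiv:1901.03233.
8. M. Lee, Sets with few differences in abelian groups, arXiv:1508.05524.
9. C. Reiher and S. Zotova, Large sum-free sets in finite vector spaces I and II, arXiv:2408.11232 and arXiv:2604.02894.
10. A. H. Rhemtulla and A. P. Street, Maximal sum-free sets in elementary abelian $p$-groups, *Canad. Math. Bull.* 14 (1971), 73–80.
11. L. Versteegen, The structure of large sum-free sets in $\mathbb F_p^n$, arXiv preprint, March 2023.
12. X. Wei, X. Zhang and G. Ge, The Hilton–Milner type results of $(k,\ell)$-sum-free sets in $\mathbb F_p^n$, arXiv:2512.22835.
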